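\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Athm}{Theorem}
\renewcommand{\theAthm}{\Alph{Athm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}_0}
\newcommand{\T}{\mathcal{T}(S)}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hit}{\mathcal{H}_3}
\newcommand{\gen}{\mathscr{G}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the structure theorem for the Blaschke locus}
\author{Claude}
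\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai and Eptaminitakis showed that the Blaschke locus of a closed surface is
contractible and is a smooth manifold away from Teichm\"uller space. We give a
short proof, based on an explicit smooth map, defined on all metrics, which
recovers the cubic differential of a Blaschke metric up to phase. We also
reprove their results on the covariance metric. The orbifold geodesics come
from a dimension count, and their length is infinite because the logarithm of
the area is $1$-Lipschitz.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed connected oriented surface of genus $\gen\geq2$. In the
approach of Fischer and Tromba \cite{FT,Tro}, the Teichm\"uller space $\T$ is
studied inside the space $\M$ of smooth metrics on $S$, taken modulo the group
$\D$ of diffeomorphisms isotopic to the identity. Affine differential geometry
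provides a larger family that can be studied in the same way. A metric $g$ is a
\emph{Blaschke metric} if its curvature satisfies \emph{Wang's equation}
\begin{equation}\label{eq:wang}
K_g=-1+2|q|_g^2
\end{equation}
for a cubic differential $q$ holomorphic in the conformal structure of $g$.
Here $|q|_g^2=|f|^2/\lambda^3$ if $q=f\,dz^3$ and $g=\lambda|dz|^2$. These are
the metrics induced by equivariant hyperbolic affine spheres. They form a
subset $\M^B$ of the space $\M_-$ of negatively curved metrics. We write
\[
\B=\M^B/\D,\qquad \B^*=\B\setminus\T,
\]
and call $\B$ the \emph{Blaschke locus}. All spaces carry the topologies
induced by $C^\infty$ convergence.

The three theorems below are due to Dai and Eptaminitakis \cite{DE}, apart from
the distance bound in Theorem~\ref{C}. This note gives simpler proofs, which use
no result of \cite{DE}.

\subsection{Structure of the Blaschke locus}
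Let $Q_3(S)$ be the bundle of holomorphic cubic differentials over $\T$, and
$Q_3^*(S)$ the complement of its zero section. Solving \eqref{eq:wang} defines
a surjection $\bg:Q_3(S)\to\B$. It is unchanged when $q$ is multiplied by a
unit complex number, so it induces a map $\bg_0:Q_3(S)/S^1\to\B$.

\begin{Athm}[Theorem \ref{thm:main}]\label{A}
The map $\bg_0$ is a homeomorphism and $\B$ is contractible. The set $\B^*$ is
a smooth submanifold of $\M_-/\D$ of dimension $16\gen-17$, and $\bg_0$
restricts to a diffeomorphism $Q_3^*(S)/S^1\to\B^*$.
\end{Athm}

Ouyang and Tamburelli \cite[Proposition 4.1]{OT} had earlier shown that $\bg_0$
is a bijection. By work of Loftin \cite{Lof} and Labourie \cite{Lab}, $Q_3(S)$
also parametrizes the $\mathrm{PGL}(3,\R)$-Hitchin component $\Hit(S)$, so
Theorem~\ref{A} identifies $\B$ with $\Hit(S)/S^1$.

\subsection{The covariance metric in the Blaschke locus}
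Guillarmou, Knieper and Lefeuvre \cite{GKL} extended a multiple of the
Weil--Petersson metric to a metric $G$ on $\M_-/\D$, called the
\emph{covariance metric} in \cite{DE}. Some of its geodesics in $\B$ arise
from the Hitchin components $\Hit(Y)\subset\Hit(S)$ of orbifolds $Y=S/\Sigma$.

\begin{Athm}[Theorem \ref{thm:geo}]\label{B}
Let $Y=S/\Sigma$ be a non-orientable orbifold whose orientation double cover is
a sphere with three cone points, of orders $m_1,m_2\geq3$ and $m_3\geq4$. The
circle action induces a $\mathbb Z_2$-action on $\Hit(Y)$. The quotient
$\Hit(Y)/\mathbb Z_2$ is a half line, and it embeds in $\B$ as an
unparametrized geodesic of $G$ issuing from $\T$.
\end{Athm}

As $\B$ is singular along $\T$, the geodesic equation is meant on the open half
line, which lies in $\B^*$.

\begin{Athm}[Theorem \ref{thm:length}]\label{C}
Let $q\neq0$ be a holomorphic cubic differential on a hyperbolic surface
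$(S,\sigma)$, and let $g_t$ be the Blaschke metric of $\sqrt t\,q$. The distance
from $[g_t]$ to $\T$ in $(\M_-/\D,G)$ is at least $\frac13\log t-C$, with $C$
independent of $t$. In particular the curve $\{[g_t]\}_{t\geq0}$ has infinite
length, and so do the geodesics of Theorem~\ref{B}.
\end{Athm}

\subsection{Outline of the proofs}
For Theorem~\ref{A} we first show, as in \cite{DE}, that $\bg$ is smooth by the
implicit function theorem. The proof in \cite[\S\S5.3--5.4]{DE} then constructs
local slices, shows that $\bg_0$ is an immersion using transverse traceless
tensors and the injectivity of the X-ray transform, checks the transition maps,
and proves the continuity of $\bg_0^{-1}$ by a separate argument. We replace
all of this by one identity.
\begin{itemize}
\item Write $q=\sum a_jq_j$ in a basis. The curvature of $g$ determines $|q|^2$,
and $|q|^2$ is an injective \emph{linear} function of the Hermitian matrix
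$aa^*$. Inverting this linear map gives a smooth map $R$ on all of $\M/\D$ with
\[
R(\bg(\tau,a))=(\tau,aa^*).
\]
Injectivity of $\bg_0$, continuity of its inverse and injectivity of its
differential can all be read off from this.
\end{itemize}
Recovering $|q|$ from the curvature is the idea behind the bijectivity proof in
\cite{OT}, and is also used in \cite{DE}. The linear independence that we need
is the classical polarization principle, as used by Calabi \cite{Cal}, and the
passage from $a$ to $aa^*$ is familiar from phase retrieval \cite{CSV}. Our
contribution is to combine these into a left inverse on the ambient space.

The results on the covariance metric are obtained as follows.
\begin{itemize}
\item Theorem~\ref{B} is a symmetry argument, which goes back to
\cite[\S6.2]{ALS} and is also the method of \cite[\S6.1]{DE}. We include the
dimension count showing that the half line is locally the whole fixed set.
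\item For Theorem~\ref{C} we discard the variance term of $G$, as in
\cite[\S6.2]{DE}. There the remaining term is estimated by differentiating
Wang's equation and using the maximum principle and a supersolution. We observe
instead that it equals $(d\log\Area)^2$, so only the endpoints matter.
\end{itemize}

\subsection{Structure of the article}
Section~\ref{sec:prelim} states the results we quote. Theorem~\ref{A} is proved
in Section~\ref{sec:locus}, which needs only Subsections~\ref{ss:teich} and
\ref{ss:wang}. Theorems~\ref{B} and~\ref{C} are proved in
Section~\ref{sec:geo}.

\section{Preliminaries}\label{sec:prelim}

We recall background on Teichm\"uller space, Wang's equation, Hitchin
components and the covariance metric, in that order.

\subsection{Teichm\"uller space and cubic differentials}\label{ss:teich}
The first statement is uniformization, combined with the triviality of the
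principal $\D$-bundle of hyperbolic metrics over $\T$.

\begin{thm}[\cite{EE,FT,Tro}]\label{thm:teich}
The manifold $\T$ is diffeomorphic to $\R^{6\gen-6}$. There is a smooth family
of hyperbolic metrics $\sigma_\tau$ representing the points $\tau\in\T$ such
that
\[
\T\times C^\infty(S)\times\D\to\M,\qquad
(\tau,u,\psi)\mapsto\psi^*(e^u\sigma_\tau),
\]
is a diffeomorphism of Fr\'echet manifolds.
\end{thm}

We accordingly identify $\M/\D$ with $\T\times C^\infty(S)$. On the open subset
$\M_-/\D$ this is the smooth structure given by Ebin's slices, since for both
structures the quotient map is smooth and has smooth local sections. By a
submanifold we mean the image of a smooth embedding of a finite dimensional
manifold, that is, of an immersion which is a homeomorphism onto its image.

Put $n=5\gen-5$. By Riemann--Roch and a theorem of Bers \cite{Bers}, $Q_3(S)$
is a smooth complex vector bundle of rank $n$, and there is a basis
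$q_1(\tau),\dots,q_n(\tau)$ of the holomorphic cubic differentials on
$(S,\sigma_\tau)$ which is smooth jointly in $\tau$ and the point of $S$. We
identify $Q_3(S)$ with $\T\times\C^n$ through
$q_{\tau,a}=\sum_ja_jq_j(\tau)$. Then $Q_3(S)/S^1=\T\times(\C^n/S^1)$, and we
write $\langle a\rangle$ for the circle orbit of $a$.

\subsection{Wang's equation}\label{ss:wang}

\begin{thm}[\cite{Wang,Lof,Lab}; {\cite[Lemma 3.3]{OT}}]\label{thm:wang}
For each complex structure on $S$ and each holomorphic cubic differential $q$,
exactly one smooth conformal metric $g$ satisfies \eqref{eq:wang}. It has
$K_g<0$.
\end{thm}

By uniqueness, the solution is natural under orientation preserving
diffeomorphisms, and it is hyperbolic when $q=0$. Thus $\bg$ and $\bg_0$ are
well defined and mapping class group equivariant, and they send the zero
section onto $\T$.

\subsection{Hitchin components and orbifolds}\label{ss:hit}
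Let $X$ be a Riemann surface structure on $S$, with canonical bundle $\K$.
Hitchin \cite{Hit} constructed a homeomorphism
$H_X:H^0(X,\K^2)\oplus H^0(X,\K^3)\to\Hit(S)$. The map
$\mathbf H:Q_3(S)\to\Hit(S)$, $[(X,q)]\mapsto H_X(0,q)$, is also a
homeomorphism \cite{Lof,Lab}, and the circle action on $\Hit(S)$ is defined by
transport through $\mathbf H$.

If $Y=S/\Sigma$ with $\Sigma$ a finite group of diffeomorphisms, choose $X$ so
that every $\psi\in\Sigma$ is holomorphic or antiholomorphic. It then acts on
differentials by $q\mapsto\psi^*q$ or $q\mapsto\overline{\psi^*q}$,
respectively. By \cite[Theorem 2.12 and Lemma 4.3]{ALS}, restriction to
$\pi_1S$ identifies the Hitchin component of $Y$ with
\begin{equation}\label{eq:ALS}
\Hit(Y)=H_X\big(H^0(X,\K^2)^\Sigma\oplus H^0(X,\K^3)^\Sigma\big).
\end{equation}

\subsection{The covariance metric}\label{ss:cov}
Let $g\in\M_-$, with geodesic flow $\phi_t$ and Liouville probability measure
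$\mu$ on its unit tangent bundle. For a symmetric $2$-tensor $h$, let $m_g(h)$
be the $\mu$-mean of the function $v\mapsto h(v,v)$, and put
$f(v)=h(v,v)-m_g(h)$. Then
\begin{equation}\label{eq:G}
G_g(h,h)=\Var(f)+m_g(h)^2,\qquad
\Var(f)=2\int_0^\infty\!\!\int (f\circ\phi_t)\,f\,d\mu\,dt .
\end{equation}
By \cite[\S2.2 and Proposition 3.9]{GKL}, the integral converges absolutely,
$\Var(f)\geq0$, and the kernel of $G_g$ is the tangent space to the $\D$-orbit
of $g$. Formula \eqref{eq:G} is natural under all diffeomorphisms, so $G$
descends to a positive definite metric on $\M_-/\D$ on which mapping classes
act isometrically.

To speak of geodesics we need $G$ to be differentiable. We shall deduce this
from two standard facts about SRB measures.

\begin{thm}\label{thm:srb}
Let $Z_p$ be a family of transitive Anosov vector fields on a closed manifold,
smooth in a finite dimensional parameter $p$, with SRB measures $\rho_p$.
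\begin{enumerate}
\item \textup{(\cite{BL}, \cite[\S3]{GB})} For every smooth family of functions
$f_p$, the function $p\mapsto\int f_p\,d\rho_p$ is smooth.
\item \textup{(\cite{Rue})} If $Z_\epsilon=Z_0+\epsilon V$, $\phi_t$ is the flow
of $Z_0$ and $f$ is smooth, then
\[
\frac{d}{d\epsilon}\Big|_{\epsilon=0}\int f\,d\rho_\epsilon
=\lim_{\delta\downarrow0}\int_0^\infty e^{-\delta t}
\int V(f\circ\phi_t)\,d\rho_0\,dt .
\]
\end{enumerate}
\end{thm}

The references for (1) treat one parameter. This suffices, because a function
that is smooth along every smooth curve is smooth \cite{Bom}.

\section{The Blaschke locus in \texorpdfstring{$\M_-/\D$}{M-/D0}}
\label{sec:locus}

In this section we show that $\bg$ is smooth, construct the map $R$, and deduce
Theorem~\ref{A}.

\subsection{Smoothness of the solution}
Let $\Delta_\tau\leq0$ be the Laplacian of $\sigma_\tau$. The metric
$g=e^u\sigma_\tau$ has curvature $K_g=-e^{-u}(1+\frac12\Delta_\tau u)$. Put
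\[
W(\tau,u)=\tfrac12e^{3u}(K_g+1)
=\tfrac12e^{2u}\big(e^u-1-\tfrac12\Delta_\tau u\big).
\]
Wang's equation for $q_{\tau,a}$ then reads
\begin{equation}\label{eq:W}
W(\tau,u)=|q_{\tau,a}|^2_{\sigma_\tau}.
\end{equation}
If $U(\tau,a)$ denotes its solution, then $\bg(\tau,a)=(\tau,U(\tau,a))$.

\begin{lem}\label{lem:smooth}
The map $U:\T\times\C^n\to C^\infty(S)$ is smooth.
\end{lem}

\begin{proof}
Fix $k\geq0$ and $\alpha\in(0,1)$. The map
$W:\T\times C^{k+2,\alpha}(S)\to C^{k,\alpha}(S)$ is smooth, and
\[
\partial_uW=\tfrac14e^{2u}\big(-\Delta_\tau+2e^u+8e^{-2u}W\big).
\]
At a solution of \eqref{eq:W} we have $W\geq0$. The operator in parentheses is
then $-\Delta_\tau$ plus a positive function, hence an isomorphism
$C^{k+2,\alpha}(S)\to C^{k,\alpha}(S)$. The implicit function theorem gives
solutions in $C^{k+2,\alpha}(S)$ depending smoothly on nearby $(\tau,a)$. They
are smooth by elliptic regularity, so they equal $U(\tau,a)$ by uniqueness.
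Since $k$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Recovering the cubic differential}
Let $\Herm_n$ be the real vector space of Hermitian $n\times n$ matrices, and
define a linear map
\[
L_\tau:\Herm_n\to C^\infty(S),\qquad
L_\tau A=\sum_{j,k}A_{jk}\,
\frac{q_j(\tau)\,\overline{q_k(\tau)}}{\sigma_\tau^3}.
\]
Viewing $a$ as a column vector, we have
$L_\tau(aa^*)=|q_{\tau,a}|^2_{\sigma_\tau}$.

\begin{lem}\label{lem:pol}
The map $L_\tau$ is injective.
\end{lem}

\begin{proof}
Write $q_j(\tau)=f_j\,dz^3$ in a coordinate disc. The vectors
$\big(f_1^{(l)}(0),\dots,f_n^{(l)}(0)\big)$, $l\geq0$, span $\C^n$, since
otherwise a nontrivial combination of the $q_j(\tau)$ would vanish to infinite
order. If $L_\tau A=0$, then $\sum A_{jk}f_j\overline{f_k}=0$ on the disc.
Applying $\partial_z^l\partial_{\bar z}^m$ at $0$ gives
$\sum A_{jk}f_j^{(l)}(0)\overline{f_k^{(m)}(0)}=0$ for all $l,m\geq0$. Hence
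$A=0$.
\end{proof}

\begin{prop}\label{prop:R}
There is a smooth map $R:\M/\D\to\T\times\Herm_n$ such that
\begin{equation}\label{eq:key}
R(\bg(\tau,a))=(\tau,aa^*)\qquad\text{for all }(\tau,a)\in\T\times\C^n.
\end{equation}
\end{prop}

\begin{proof}
Fix an inner product on $\Herm_n$ and an area form on $S$, and let $L_\tau^*$
be the adjoint of $L_\tau:\Herm_n\to L^2(S)$. The matrix $L_\tau^*L_\tau$ is
smooth in $\tau$, and it is invertible by Lemma~\ref{lem:pol}. So
\[
R(\tau,u)=\big(\tau,\ (L_\tau^*L_\tau)^{-1}L_\tau^*\,W(\tau,u)\big)
\]
is smooth. For $u=U(\tau,a)$, equation \eqref{eq:W} says that
$W(\tau,u)=L_\tau(aa^*)$, which gives \eqref{eq:key}.
\end{proof}

\subsection{Topology and smoothness of the Blaschke locus}

\begin{thm}\label{thm:main}
The map $\bg_0:Q_3(S)/S^1\to\B$ is a homeomorphism, and $\B$ is contractible.
The restriction of $\bg_0$ to $Q_3^*(S)/S^1$ is a smooth embedding into
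$\M_-/\D$. Its image $\B^*$ is thus a submanifold of dimension $16\gen-17$.
\end{thm}

\begin{proof}
The circle acts freely on $\C^n\setminus\{0\}$, so $Q_3^*(S)/S^1$ is a manifold
of dimension $(6\gen-6)+(2n-1)=16\gen-17$. By Lemma~\ref{lem:smooth}, $\bg_0$
is continuous, and it is smooth on this manifold.

The matrix $aa^*$ determines $\langle a\rangle$ explicitly. Let
$e_1,\dots,e_n$ be the standard basis of $\C^n$. On the open set
$\{A_{jj}>0\}\subset\Herm_n$ define the smooth map
\[
\beta_j(A)=\big\langle Ae_j/\sqrt{A_{jj}}\,\big\rangle
\in(\C^n\setminus\{0\})/S^1 .
\]
If $a_j\neq0$, then
$\beta_j(aa^*)=\langle a\,\overline{a_j}/|a_j|\rangle=\langle a\rangle$. Also
$\tr(aa^*)=|a|^2$. Hence $aa^*\mapsto\langle a\rangle$ is well defined and
continuous, including at $0$. By \eqref{eq:key}, composing this map with $R$
gives a continuous inverse of the surjection $\bg_0$. So $\B$ is homeomorphic
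to $\R^{6\gen-6}\times(\C^n/S^1)$, which is contracted to a point by scaling
both factors.

Finally, \eqref{eq:key} shows that $(\mathrm{id}\times\beta_j)\circ R$, a smooth
map on an open subset of $\M/\D$, is a left inverse of $\bg_0$ over
$\{a_j\neq0\}$. By the chain rule $d\bg_0$ is injective there. These sets cover
$Q_3^*(S)/S^1$, so $\bg_0$ is an immersion on it, and therefore an embedding.
\end{proof}

\begin{rem}
This also yields the slices used as charts in \cite{DE}. The metrics
$e^{U(\tau,a)}\sigma_\tau$ with $a\neq0$ form a submanifold
$\mathcal V\subset\M_-$ meeting each $\D$-orbit over $\B^*$ exactly once. Since
$\bg_0$ is an immersion, no nonzero tangent vector of $\mathcal V$ at $g$ is a
Lie derivative $\mathcal L_Vg$. This remains true for vector fields $V$ of
class $C^{k+1,\alpha}$, because $V$ is smooth whenever $\mathcal L_Vg$ is, by
ellipticity. So small pieces of $\mathcal V$ are submanifolds of the space of
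$C^{k,\alpha}$ metrics whose tangent spaces meet those of the orbits trivially.
\end{rem}

\section{Geodesics in \texorpdfstring{$\M^B/\D$}{MB/D0}}\label{sec:geo}

We check that $G$ is a smooth metric on $\B^*$, identify the orbifold
geodesics, and then estimate lengths.

\subsection{Geodesics from orbifolds}

\begin{lem}\label{lem:G}
If $g_s\in\M_-$ and $h_s$ are smooth finite dimensional families of metrics and
symmetric $2$-tensors, then $s\mapsto G_{g_s}(h_s,h_s)$ is smooth. In particular
$G$ is a smooth Riemannian metric on $\B^*$.
\end{lem}

\begin{proof}
Identify all unit tangent bundles with one closed manifold by rescaling
vectors. The geodesic vector fields $Z_s$, the Liouville forms $\mu_s$, and the
quantities $m_{g_s}(h_s)$ and $f_s$ of \eqref{eq:G} are smooth in $s$. The top
degree form $f_s\mu_s$ has integral zero, so the Green operator of a fixed
metric gives a smooth family of primitives for it. We thus obtain a smooth
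family of vector fields $V_s$ with $d(\iota_{V_s}\mu_s)=-f_s\mu_s$. By Stokes'
theorem, $\int V_s(F)\,\mu_s=\int Ff_s\,\mu_s$ for every smooth $F$.

For small $\epsilon$ the field $Z_s+\epsilon V_s$ is transitive Anosov, by
structural stability. Let $\rho_{s,\epsilon}$ be its SRB measure, so that
$\rho_{s,0}=\mu_s$. Theorem~\ref{thm:srb}(2) gives
\[
\Var(f_s)=2\,\frac{\partial}{\partial\epsilon}\Big|_{\epsilon=0}
\int f_s\,d\rho_{s,\epsilon},
\]
which is smooth in $s$ by Theorem~\ref{thm:srb}(1). The last assertion follows
from Theorem~\ref{thm:main}.
\end{proof}

Now let $Y=S/\Sigma$ be as in Theorem~\ref{B}, and let $X$ be as in
Subsection~\ref{ss:hit}, with hyperbolic metric $\sigma$. Let
$\Sigma^+\subset\Sigma$ be the index two subgroup of holomorphic maps. Then
$X\to X/\Sigma^+\cong\C P^1$ is branched over three points, with orders at
least $3$. The following count is a special case of \cite[\S5.1]{ALS}.

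\begin{lem}\label{lem:count}
We have $H^0(X,\K^2)^{\Sigma^+}=0$ and $\dim_\C H^0(X,\K^3)^{\Sigma^+}=1$.
\end{lem}

\begin{proof}
Invariant differentials of degree $d$ are pulled back from $\C P^1$. Under
$w=z^m$, the differential $w^{-k}dw^d$ pulls back to a holomorphic one exactly
when $k\leq d(1-1/m)$. For $d\in\{2,3\}$ and $m\geq3$ this means $k\leq d-1$.
So the invariant differentials are the sections of a line bundle of degree
$-2d+3(d-1)=d-3$ on $\C P^1$.
\end{proof}

\begin{thm}\label{thm:geo}
There is a nonzero $q\in H^0(X,\K^3)$ such that $\bg_0\circ\mathbf H^{-1}$
induces a homeomorphism from $\Hit(Y)/\mathbb Z_2$ onto the half line
$\gamma(r)=\bg([(\sigma,rq)])$, $r\geq0$. The curve $\gamma|_{(0,\infty)}$ is an
unparametrized geodesic of $(\B^*,G)$.
\end{thm}

\begin{proof}
The group $\Sigma/\Sigma^+$ acts on the complex line $H^0(X,\K^3)^{\Sigma^+}$
by an antilinear involution, whose fixed set is a real line $\R q$. By
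\eqref{eq:ALS} and Lemma~\ref{lem:count}, $\Hit(Y)=\mathbf H(\R q)$. The circle
orbit of $rq$ meets $\R q$ in $\{\pm rq\}$, so the first assertion follows from
Theorem~\ref{thm:main}.

The group $\Sigma^+$ acts isometrically on $\B^*$ and fixes $\gamma$ pointwise.
For $r>0$, the projection $\B^*\cong Q_3^*(S)/S^1\to\T$ gives an exact sequence
of real representations of $\Sigma^+$,
\[
0\to H^0(X,\K^3)/i\R q\to T_{\gamma(r)}\B^*\to T_{[\sigma]}\T\to0,
\]
whose last term is dual to $H^0(X,\K^2)$. Taking invariants under a finite group
is exact, by averaging. By Lemma~\ref{lem:count}, the invariant vectors in
$T_{\gamma(r)}\B^*$ therefore form the line $\C q/i\R q$, which is spanned by
$\dot\gamma(r)$. The covariant acceleration $\nabla_{\dot\gamma}\dot\gamma$ is
invariant, so it is a multiple of $\dot\gamma$. Hence $\gamma$ is a geodesic up
to parametrization.
\end{proof}

\subsection{Infinite length}
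Let $d_G$ denote the infimum of the $G$-lengths of piecewise smooth paths
joining two points of $\M_-/\D$.

\begin{lem}\label{lem:lip}
For $g,g'\in\M_-$ we have $d_G([g],[g'])\geq|\log\Area(g)-\log\Area(g')|$.
\end{lem}

\begin{proof}
The average of $h(v,v)$ over a unit circle is $\frac12\tr_gh$, and the
variation of $dv_g$ in the direction $h$ is $\frac12\tr_gh\,dv_g$. Thus
\[
m_g(h)=\frac1{\Area(g)}\int_S\tfrac12\tr_gh\,dv_g=d(\log\Area)_g(h).
\]
By \eqref{eq:G}, $G_g(h,h)^{1/2}\geq|d(\log\Area)_g(h)|$. Integrating along a
path gives the claim.
\end{proof}

Put $\|q\|=\int_S|q|_g^{2/3}\,dv_g$, which does not depend on the choice of $g$
in its conformal class.

\begin{thm}\label{thm:length}
Let $q\neq0$ be a holomorphic cubic differential on $(S,\sigma)$, and let $g_t$
be the Blaschke metric of $\sqrt t\,q$. For $t>0$,
\[
d_G\big([g_t],\T\big)\geq\frac13\log(2t)+\log\frac{\|q\|}{4\pi(\gen-1)}.
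\]
Consequently the curve $\{[g_t]\}_{t\geq0}$ has infinite length, as does each
geodesic in Theorem~\ref{thm:geo}.
\end{thm}

\begin{proof}
Since $K_{g_t}<0$, equation \eqref{eq:wang} gives $2t|q|^2_{g_t}<1$. Taking
cube roots and integrating against $dv_{g_t}$ yields
$\Area(g_t)\geq(2t)^{1/3}\|q\|$, the lower bound of \cite[Lemma 3.4]{OT}. Every
hyperbolic metric has area $4\pi(\gen-1)$, so the inequality follows from
Lemma~\ref{lem:lip}. The curve starts in $\T$, so its length on $[0,t]$ is at
least this distance, which tends to infinity. The geodesics of
Theorem~\ref{thm:geo} are such curves, with $r=\sqrt t$.
\end{proof}

\begin{thebibliography}{Wan91}

\bibitem[ALS23]{ALS} D.~Alessandrini, G.-S.~Lee and F.~Schaffhauser,
\emph{Hitchin components for orbifolds}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem[Ber61]{Bers} L.~Bers, \emph{Holomorphic differentials as functions of
moduli}, Bull. Amer. Math. Soc. \textbf{67} (1961).

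\bibitem[BL07]{BL} O.~Butterley and C.~Liverani, \emph{Smooth Anosov flows:
correlation spectra and stability}, J. Mod. Dyn. \textbf{1} (2007).

\bibitem[Bom67]{Bom} J.~Boman, \emph{Differentiability of a function and of its
compositions with functions of one variable}, Math. Scand. \textbf{20} (1967).

\bibitem[Cal53]{Cal} E.~Calabi, \emph{Isometric imbedding of complex
manifolds}, Ann. of Math. (2) \textbf{58} (1953).

\bibitem[CSV13]{CSV} E.~Cand\`es, T.~Strohmer and V.~Voroninski,
\emph{PhaseLift: exact and stable signal recovery from magnitude measurements
via convex programming}, Comm. Pure Appl. Math. \textbf{66} (2013).

\bibitem[DE23]{DE} X.~Dai and N.~Eptaminitakis, \emph{The covariance metric in
the Blaschke locus}, arXiv:2301.05289.

\bibitem[EE69]{EE} C.~Earle and J.~Eells, \emph{A fibre bundle description of
Teichm\"uller theory}, J. Differential Geom. \textbf{3} (1969).

\bibitem[FT84]{FT} A.~Fischer and A.~Tromba, \emph{On a purely ``Riemannian''
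proof of the structure and dimension of the unramified moduli space of a
compact Riemann surface}, Math. Ann. \textbf{267} (1984).

\bibitem[GB20]{GB} Y.~Guedes Bonthonneau, \emph{Perturbation of Ruelle
resonances and Faure--Sj\"ostrand anisotropic space}, Rev. Un. Mat. Argentina
\textbf{61} (2020); arXiv:1806.08125.

\bibitem[GKL22]{GKL} C.~Guillarmou, G.~Knieper and T.~Lefeuvre, \emph{Geodesic
stretch, pressure metric and marked length spectrum rigidity}, Ergodic Theory
Dynam. Systems \textbf{42} (2022).

\bibitem[Hit92]{Hit} N.~Hitchin, \emph{Lie groups and Teichm\"uller space},
Topology \textbf{31} (1992).

\bibitem[Lab07]{Lab} F.~Labourie, \emph{Flat projective structures on surfaces
and cubic holomorphic differentials}, Pure Appl. Math. Q. \textbf{3} (2007).

\bibitem[Lof01]{Lof} J.~Loftin, \emph{Affine spheres and convex
$\mathbb{RP}^n$-manifolds}, Amer. J. Math. \textbf{123} (2001).

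\bibitem[OT21]{OT} C.~Ouyang and A.~Tamburelli, \emph{Limits of Blaschke
metrics}, Duke Math. J. \textbf{170} (2021).

\bibitem[Rue08]{Rue} D.~Ruelle, \emph{Differentiation of SRB states for
hyperbolic flows}, Ergodic Theory Dynam. Systems \textbf{28} (2008).

\bibitem[Tro92]{Tro} A.~Tromba, \emph{Teichm\"uller theory in Riemannian
geometry}, Birkh\"auser, 1992.

\bibitem[Wan91]{Wang} C.~P.~Wang, \emph{Some examples of complete hyperbolic
affine $2$-spheres in $\R^3$}, in Global differential geometry and global
analysis, Lecture Notes in Math. 1481, Springer, 1991.

\end{thebibliography}

\end{document}
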